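\documentclass[11pt,leqno]{article}
\usepackage{times,amsmath,amssymb,amsthm,natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\def\R{\mathbb{R}}
\def\Ex{\mathbb{E}}
\def\Pr{\mathbb{P}}
\def\CC{\mathcal{C}}
\def\JJ{\mathcal{J}}
\def\nbin{N_{\tt bin}}
\def\eps{\epsilon}

\begin{document}
\title{The Essential Histogram in Several Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The essential histogram has the fewest bins among the histograms that estimate the probabilities of all intervals about as well as the empirical distribution does. We construct its counterpart for all axis-parallel boxes in any fixed dimension and study the statistical price of computing it. Exhaustive search attains the optimal standardized error, of order $(\log n/n)^{1/2}$. For every $\gamma>0$ we give a polynomial-time histogram that has error of order $n^{-1/2}\log n$ and $O(n^\gamma)$ times as many bins as the best recursive partition, for every distribution with continuous marginals. In dimension four and higher, and for small $\gamma$, the extra factor $(\log n)^{1/2}$ is necessary unless $\mathrm{NP}=\mathrm{RP}$. The factor disappears if polylogarithmically many histograms may be averaged. It also disappears for a single histogram in the plane, if the density is positive and H\"older continuous and the competing histograms are uniformly close to it.
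\end{abstract}

\noindent\textbf{Keywords.} Computational lower bound; Multiscale confidence set; Multivariate histogram; Optimal estimation; Randomized rounding.

\section{Introduction}

Histograms of multivariate data are used to display a sample, to summarize it in a database, and to search it for subpopulations. In each case the user adds up bins to obtain the probability of a region, and the answer depends on a partition that has to be chosen somehow. For univariate data, \citet{LMSW} gave a principled choice. Their essential histogram has the fewest bins in a confidence set whose members all estimate the probabilities of intervals at the optimal rate. They found this optimization problem impractical and solved a relaxation in which only intervals inside a bin are tested. \citet{WZ} point out that it is unclear how to carry the construction over to several dimensions. Their Beta-tree prunes a single $k$-d tree, and its guarantees concern the boxes of that tree. Other multivariate partitioning rules compete with large classes of partitions \citep{Don,WN,DLS,CG}, but they do so in an integrated loss, which says little about the probability of a given box.

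This paper treats the unrelaxed problem in $\R^d$: we ask for a histogram that estimates the probabilities of all boxes, at all scales, and has nearly as few bins as this permits. The difficulty is that an interval cuts at most two bins, while a box may cut a great many. Errors that are harmless in each bin can then add up, and a histogram that passes all tests within bins can be off by a power of $n$ (Proposition~\ref{prop:smooth}).

Our approach is to optimize over random histograms, which is a linear program, and to draw one of them. The errors in different bins then cancel like independent noise. Their variances add in the same way as the probabilities of the bins, so the total has nearly the size that the confidence set allows. With no assumption on the distribution beyond continuous marginals, this yields a histogram whose number of bins is within a factor $O(n^\gamma)$ of the minimum and whose error is within a factor $O\{(\log n)^{1/2}\}$ of the optimum (Theorems~\ref{thm:main} and~\ref{thm:upper}). One might expect the last factor to be an artefact of the rounding. We prove that for $d\ge4$ it is the exact price of polynomial running time, unless $\mathrm{NP}=\mathrm{RP}$ (Theorem~\ref{thm:lower}). No such price is paid by an average of a few histograms, nor by a single histogram of a positive H\"older density in the plane, if its competitors must also be uniformly close to the density (Theorem~\ref{thm:plane}).

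For $d\le2$ we compete with all partitions into boxes. For $d\ge3$ we compete with all recursive partitions, that is, with all decision trees. The heights of the bins are free parameters and need not equal the empirical frequencies. Our algorithms are polynomial for fixed $d$, but we have not tried to make them fast in practice.

The principle of reporting the simplest member of a confidence set appears in \citet{Don88} and \citet{DK}. In the database literature, \citet{MPS} prove hardness and approximation results for planar partitions under criteria evaluated within bins, and \citet{MS} approximate univariate histograms under the squared error summed over intervals. Discrepancies of Hellinger type over intervals are used for univariate density estimation by \citet{CL}. We take top-down rounding on a tree from \citet{GKR}, and the device of imposing constraints conditionally on each path from work such as \citet{BCG}. Set splitting was used to prove hardness of discrepancy problems by \citet{CNN}, and worst-case hardness was used to separate statistical rates by \citet{ZWJ}.

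\section{A confidence set for the distribution}\label{sec:conf}

Let $X_1,\ldots,X_n$ be independent with distribution $F$ on $\R^d$, where $F$ has continuous marginals, and let $F_n$ be the empirical measure. The dimension is fixed, and constants $c,C$ may depend on it. A \emph{box} is a product of intervals $(a,b]$, possibly unbounded. A \emph{histogram} $H$ is a probability measure whose density is constant on each of $\nbin(H)$ boxes that partition $\R^d$. It is a \emph{tree histogram} if the partition arises by repeatedly cutting a box in two. In the plane this is no real restriction, because every partition of a rectangle into $k$ rectangles has a recursive refinement with fewer than $2k$ parts \citep{BDM}.

We measure the simultaneous error in probabilities by the metric
\[
\rho(G,H)=\sup_{\text{boxes }R}\bigl|G(R)^{1/2}-H(R)^{1/2}\bigr|,
\]
which we use for all finite measures. The square root standardizes the error: if $F(R)=p$ and $H(R)/p$ is near one, the difference is about $|H(R)-p|/(2p^{1/2})$. Put
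\[
\eta_n=\Bigl(\frac{\log n}{n}\Bigr)^{1/2},\qquad
\kappa_n(\alpha)=2\Bigl\{\frac{2d\log(2n+1)+\log(8/\alpha)}{n}\Bigr\}^{1/2}+\Bigl(\frac{2d}{n}\Bigr)^{1/2}.
\]
By the relative deviation inequalities of Vapnik and Chervonenkis \citep[Theorem~5.1]{BBL}, each of $\sup_R(F-F_n)(R)/F(R)^{1/2}$ and $\sup_R(F_n-F)(R)/F_n(R)^{1/2}$ exceeds $x$ with probability at most $4(2n+1)^{2d}e^{-nx^2/4}$. Hence
\begin{equation}\label{eq:vc}
\Pr\{\rho(F_n,F)\le\kappa_n(\alpha)\}\ge1-\alpha .
\end{equation}
No estimator has error $o(\eta_n)$ uniformly in $F$; this follows from Theorem~7 of \citet{LMSW} with $p_n=n^{-1/2}$. The last term of $\kappa_n(\alpha)$ allows the observations to be rounded to any precision that creates no ties. Running times are measured in $n$ and the number of digits kept. We suppress the outward rounding of square roots to rational numbers, whose effect can be made negligible.

Let $\JJ$ be the set of boxes whose finite endpoints on each axis are coordinates of observations. We consider any set of probability measures of the form
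\begin{equation}\label{eq:C}
\CC=\{H:\ l_R\le H(R)\le u_R\text{ for all }R\in\JJ\}
\end{equation}
that contains $F_n$. This covers likelihood ratio tests with any scale penalty. We say that $\CC$ has \emph{radius} $r$ if $\rho(H,F_n)\le r$ for all $H\in\CC$. Every box lies between two members of $\JJ\cup\{\emptyset\}$ that differ by at most $2d$ observations. Therefore the set
\[
C_n(\alpha)=\bigl\{H:\ |H(R)^{1/2}-F_n(R)^{1/2}|\le\kappa_n(\alpha)+\eta_n\text{ for all }R\in\JJ\bigr\}
\]
has radius $\kappa_n(\alpha)+\eta_n+(2d/n)^{1/2}$.

Let $K(\CC)$ be the smallest number of bins of a tree histogram in $\CC$, and call a minimizer an \emph{essential histogram}. The population counterpart of $K(\CC)$ is
\[
K_n(F)=\min\{\nbin(G):\ G\text{ a tree histogram},\ \rho(G,F)\le\eta_n\}.
\]
On the event in \eqref{eq:vc}, the set $C_n(\alpha)$ contains $F$ and every such $G$. An essential histogram $H$ for $C_n(\alpha)$ then satisfies
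\begin{equation}\label{eq:ideal}
\nbin(H)\le K_n(F),\qquad \rho(H,F)\le e_n:=2\kappa_n(\alpha)+\eta_n+(2d/n)^{1/2}=O(\eta_n).
\end{equation}
The question is how close to \eqref{eq:ideal} one can come in polynomial time.

\section{Computing the essential histogram}

\subsection{Tests within bins do not suffice}

Smooth densities already show how the multivariate problem differs from the univariate one.

\begin{proposition}\label{prop:smooth}
Let $F$ have a positive density $f\in C^d([0,1]^d)$ whose first partial derivatives are all nonzero at some point. With constants depending on $f$:
\begin{enumerate}
\item[(i)] $K_n(F)\le Cn^{d/(d+2)}$;
\item[(ii)] a histogram with $|H(R)^{1/2}-F(R)^{1/2}|\le\eta$ for all boxes $R$ inside a bin has at least $c\eta^{-2d/(d+2)}$ bins;
\item[(iii)] a histogram on a product grid with $\rho(H,F)\le\eta$ has at least $c\eta^{-2d/3}$ bins.
\end{enumerate}
\end{proposition}

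Thus about $n^{d/(d+2)}$ bins are necessary and sufficient, whereas a product grid needs about $n^{d/3}$, which for $d\ge4$ exceeds the sample size. Now average $f$ over a regular grid whose side is a small multiple of $\eta_n^{2/(d+2)}$. The result has error at most $\eta_n$ on every box inside a bin, and by (ii) its number of bins is minimal for this property up to a constant. Yet by (iii) its error over all boxes is at least $c\eta_n^{3/(d+2)}$. For $d\ge2$ this loses a power of $n$, so the constraints across bins have to be kept.

\subsection{A linear program and its rounding}\label{sec:lp}

Suppose that a bounded box $Q_0$ carries a product grid with $b^L$ cells on each axis, and that bounds $0\le l_R\le u_R$ are given for all grid boxes $R$. A \emph{$b$-adic tree} starts from $Q_0$. At each step it either stops, or picks an axis and cuts the current box along it into $b$ parts with equally many cells. A \emph{node} $v$ is a sequence of choices of an axis and a part, and $Q_v$ is the box to which it leads. The \emph{options} at $v$ are $i=0$, for stopping, and the axes $i$ along which $Q_v$ has more than one cell. Option $i\ge1$ has $b$ children.

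We introduce nonnegative variables $x_v,x_{v,i},w_v$. With $U_v$ the uniform distribution on $Q_v$, define measures, linear in $w$, by
\[
\mu_{v,0}=w_vU_v,\qquad \mu_{v,i}=\sum_{v'\text{ child of }(v,i)}\mu_{v'}\quad(i\ge1),\qquad \mu_v=\sum_i\mu_{v,i}.
\]
The program is to minimize $\sum_vx_{v,0}$ subject to
\begin{equation}\label{eq:lp}
\begin{gathered}
x_{\rm root}=1,\qquad \sum_ix_{v,i}=x_v,\qquad x_{v'}=x_{v,i}\ \text{ for each child $v'$ of }(v,i),\\
x_{v,i}\,l_R\le\mu_{v,i}(R)\le x_{v,i}\,u_R\quad\text{for all }(v,i)\text{ and all grid boxes }R\subset Q_v .
\end{gathered}
\end{equation}
To \emph{draw} from a solution, start at the root, and at node $v$ take option $i$ with probability $x_{v,i}/x_v$. If $i=0$, then $Q_v$ becomes a bin of mass $w_v/x_{v,0}$. Otherwise continue independently in the $b$ children. The second line of \eqref{eq:lp} says that, given the path to $v$ and the option taken there, the expected outcome satisfies all bounds inside $Q_v$.

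Applied on a grid built from the order statistics, this procedure gives the following result. It holds for every data set without ties.

\begin{theorem}\label{thm:main}
Let $\CC$ as in \eqref{eq:C} have radius $r$, and let $1\le L\le\log_2n$ and $M\ge1$ be integers. A randomized algorithm, with expected running time polynomial in $M$ and the size of the input, returns a measure $\bar H\in\CC$ and a mixture $\hat H$ of at most $M$ tree histograms. These have at most
\[
CM\,(Ln^{2/L})^d\,K(\CC)
\]
bins in total, and
\[
\rho(\hat H,\bar H)\le Cr\Bigl(\frac{L\log n}{M}\Bigr)^{1/2}.
\]
In particular, $\hat H$ is a tree histogram when $M=1$.
\end{theorem}

Take $r=O(\eta_n)$, $L=\lfloor\log_2n\rfloor$ and $M=L^4$. Then $\hat H$ has $O\{(\log n)^{d+4}K(\CC)\}$ bins and lies within $o(n^{-1/2})$ of $\CC$, a vanishing fraction of one standard error. So the averaged histogram inherits the accuracy of the confidence set, constants included. For $d=1$ an average of histograms is a histogram with no additional bins, and we obtain an approximate solution of the unrelaxed problem of \citet{LMSW}. For $d\ge2$ the bins of different draws cross, and their common refinement can be much larger.

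\section{Optimal estimation of probabilities}

We now insist on a single histogram. The next two theorems are the main result of the paper.

\begin{theorem}\label{thm:upper}
For every $\gamma>0$ and $\alpha\in(0,1)$ there is a tree histogram $\hat H$, computable in expected polynomial time, such that for every $F$ with continuous marginals, with probability at least $1-\alpha$,
\[
\nbin(\hat H)\le Cn^\gamma K_n(F),\qquad \rho(\hat H,F)\le Cn^{-1/2}\log n .
\]
Here $C$ depends only on $d,\gamma,\alpha$. The same holds with the pair of bounds $C(\log n)^dK_n(F)$ and $Cn^{-1/2}(\log n)^{3/2}$.
\end{theorem}

\begin{theorem}\label{thm:lower}
For every $d\ge4$ there is a $c>0$ with the following property. Suppose that a randomized polynomial-time algorithm returns, for all large $n$ and every $F$ with a density, with probability at least $1/2$, a histogram with
\[
\nbin(\hat H)\le n^cK_n(F),\qquad \rho(\hat H,F)\le cn^{-1/2}\log n .
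\]
Then $\mathrm{NP}=\mathrm{RP}$.
\end{theorem}

Thus, for $d\ge4$ and small $\gamma$, the best error of a histogram with $O\{n^\gamma K_n(F)\}$ bins has order $(\log n/n)^{1/2}$ without computational limits. In polynomial time it has order $n^{-1/2}\log n$, unless $\mathrm{NP}=\mathrm{RP}$. The lower bound allows the algorithm any partition into boxes, recursive or not.

The proof of Theorem~\ref{thm:lower} constructs regions in which a histogram with few bins must use either vertical or horizontal strips, and cannot afford to mix the two. In the plane, mixing is cheap when the density is regular: Lemma~\ref{lem:merge} in the appendix turns an average of histograms into one histogram. For a density $f$ on the unit square, let $K_n'(F)$ be the smallest number of bins of any histogram $G$ on the square, with density $g$, such that $\rho(G,F)\le\eta_n$ and $\|g-f\|_\infty\le(\log n)^{-4}$. The added requirement asks that $G$ also display the density.

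\begin{theorem}\label{thm:plane}
Let $d=2$ and $\alpha\in(0,1)$. There is a tree histogram $\hat H$, computable in randomized polynomial time, such that for every $F$ with a positive H\"older continuous density on $[0,1]^2$, with probability at least $1-\alpha-o(1)$,
\[
\nbin(\hat H)\le C(\log n)^{30}K_n'(F),\qquad \rho(\hat H,F)\le e_n .
\]
The H\"older exponent may be any positive number and need not be known.
\end{theorem}

The error bound is the one that exhaustive search gives in \eqref{eq:ideal}. We have not optimized the exponent 30. We do not know whether the factor $(\log n)^{1/2}$ is needed for general $F$ when $d=2$ or $3$.

\section{Detection of features}

Write $\bar f(R)=F(R)/|R|$ and $\bar h(R)=\hat H(R)/|R|$ for the average densities on a bounded box of volume $|R|$. Each of the upper bounds above has the form $\rho(\hat H,F)\le\eps_n$ with a known $\eps_n$. This converts directly into confidence statements.

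\begin{corollary}\label{cor:feat}
Let $r_n(R)=\eps_n\{2\hat H(R)^{1/2}+\eps_n\}/|R|$. On the event $\rho(\hat H,F)\le\eps_n$ we have $|\bar h(R)-\bar f(R)|\le r_n(R)$ for all $R$. Hence
\begin{equation}\label{eq:cert}
\bar h(R_2)-\bar h(R_1)>r_n(R_1)+r_n(R_2)
\end{equation}
implies $\bar f(R_2)>\bar f(R_1)$. Conversely, on the same event \eqref{eq:cert} holds for all boxes with $F(R_i)\ge\eps_n^2$ and
\[
\bar f(R_2)-\bar f(R_1)>10\,\eps_n\sum_{i=1}^2F(R_i)^{1/2}/|R_i| .
\]
\end{corollary}

When $\eps_n=O(\eta_n)$, as for the averaged histogram and in Theorem~\ref{thm:plane}, this has the order of the univariate detection boundary in Theorem~4 of \citet{LMSW} for boxes of probability at most $n^{-c}$. Their Theorems~3 and~5 apply to intervals on which the histogram is constant. No such restriction is needed here.

\appendix
\section{Proofs}

\subsection{Upper bounds in general dimension}

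\begin{lemma}\label{lem:rho}
(a) If $G$ has total mass $m>0$ and $H$ is a probability measure, then $\rho(G/m,H)\le2\rho(G,H)$.
(b) If $G$ and $H$ have densities that are constant on the cells of a finite product grid, then the supremum defining $\rho(G,H)$ is attained at a grid box.
\end{lemma}

\begin{proof}
For (a), note that $\rho(G/m,G)=|1-m^{1/2}|\le\rho(G,H)$. For (b), consider the fractions of the cells of one axis that an interval covers. They form a unimodal sequence in $[0,1]$, which is a mixture of indicators of grid intervals, possibly empty. So $(G(R),H(R))$ is a convex combination of its values at grid boxes. The function $(a^{1/2}-b^{1/2})^2$ is convex in $(a,b)$.
\end{proof}

\begin{lemma}\label{lem:round}
In the setting of \S\ref{sec:lp}, let $u_R^{1/2}-l_R^{1/2}\le s$ for all grid boxes. Suppose that a tree histogram $G$ on $Q_0$, with $k$ bins and all cuts on the grid, satisfies all the bounds. Then \eqref{eq:lp} is feasible. For an optimal solution, $\bar H=\mu_{\rm root}$ satisfies all the bounds, and independent draws $H_1,\ldots,H_M$ have the following properties.
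\begin{enumerate}
\item[(a)] Each has at most $(2bL)^dk$ bins in expectation.
\item[(b)] Each satisfies the bounds for every single cell.
\item[(c)] For $x>0$,
$\Pr\{\rho(M^{-1}\sum_jH_j,\bar H)>8s(dLx/M)^{1/2}\}\le2b^{2dL}e^{-x}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call the sides of the boxes $Q_v$ $b$-adic intervals. A grid interval is the disjoint union of its maximal $b$-adic subintervals, of which there are at most $2bL$. Taking products decomposes a grid box into at most $(2bL)^d$ pieces.

The pieces of all bins of $G$ are the leaves of a $b$-adic tree. To see this, follow the cuts of $G$ in order. A cut at $t$ on axis $i$ affects only those pieces of the box being cut that have $t$ in the interior of their $i$th side. Split such a piece along axis $i$, and repeat with the child that has $t$ in its interior, as long as there is one. This produces exactly the pieces of the two new boxes.

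Set $x=1$ on the nodes and options of this tree, $w_v=G(Q_v)$ at its leaves, and all other variables to zero. This is feasible for \eqref{eq:lp}, with value at most $(2bL)^dk$. For any solution, a draw stops at $v$ with probability $x_{v,0}$, which gives (a). The constraints with $i=0$ give (b). Summing the constraints at the root shows that $\bar H$ satisfies the bounds.

For (c), put $\nu_v=\mu_v/x_v$ and $\nu_{v,i}=\mu_{v,i}/x_{v,i}$ whenever the denominators are positive; $x_{v,i}=0$ forces $\mu_{v,i}=0$. Fix a grid box $R$. At node $v$, let $Y=\nu_{v,i}(R)$ for the random option $i$. Its mean is $y=\nu_v(R)$. Both lie within the bounds for $R\cap Q_v$, so $|Y^{1/2}-y^{1/2}|\le s$. We claim that
\begin{equation}\label{eq:mgf}
\Ex e^{\lambda Y}\le\exp\{(\lambda+4s^2\lambda^2)y\}\qquad(|\lambda|\le1/(4s^2)).
\end{equation}
If $y\ge s^2$, then $Y$ lies in an interval of length $4sy^{1/2}$, and Hoeffding's lemma applies. If $y<s^2$, then $0\le Y\le4s^2$, so $\Ex Y^2\le4s^2y$, and we use $e^z\le1+z+z^2$ for $|z|\le1$.

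Run the $M$ draws in parallel, one generation at a time. Let $S_t$ be the mass that the finished bins give to $R$ after $t$ generations, plus the sum of $\nu_v(R)$ over the active nodes. With $D=dL$ we have $S_0=M\bar H(R)$ and $S_D=\sum_jH_j(R)$. For $i\ge1$, $\nu_{v,i}$ is the sum of $\nu_{v'}$ over the children $v'$. Independence and \eqref{eq:mgf} therefore give
\[
\Ex(e^{\lambda S_{t+1}}\mid\text{first $t$ generations})\le\exp\{(\lambda+4s^2\lambda^2)S_t\}.
\]
Let $\sigma^2=16Ds^2$ and $|\lambda|\le\sigma^{-2}$. By induction, the $j$th iterate of $\lambda\mapsto\lambda+4s^2\lambda^2$ lies between $\lambda$ and $\lambda+16js^2\lambda^2$ for $j\le D$, and so has modulus at most $2|\lambda|$. Hence
\[
\Ex e^{\lambda(S_D-S_0)}\le e^{\sigma^2\lambda^2S_0}.
\]
If $S_0\ge\sigma^2x$, Markov's inequality with $\lambda=\pm\{x/(\sigma^2S_0)\}^{1/2}$ gives $|S_D-S_0|\le2\sigma(S_0x)^{1/2}$ with probability at least $1-2e^{-x}$. If $S_0<\sigma^2x$, then $\lambda=\sigma^{-2}$ gives $S_D\le3\sigma^2x$ with probability at least $1-e^{-x}$. In both cases $|S_D^{1/2}-S_0^{1/2}|\le2\sigma x^{1/2}$. Divide by $M^{1/2}$, take a union bound over the at most $b^{2dL}$ grid boxes, and use Lemma~\ref{lem:rho}(b).
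\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Spread mass $1/n$ over a tiny cube with upper corner $X_j$, for each $j$. This gives a tree histogram with $2dn+1$ bins that agrees with $F_n$ on $\JJ$. So an essential histogram $G$ exists and has at most $2dn$ cuts.

On each axis let $z_1<\cdots<z_n$ be the data coordinates, and put $z_0=z_1-1$ and $z_{n+1}=z_n+1$. Divide each $(z_j,z_{j+1}]$ into $2dn+1$ equal cells, which gives $N\le6dn^2$ cells. Let $b=\lceil N^{1/L}\rceil$, and subdivide further to obtain $b^L\le nN$ cells. This defines the grid and $Q_0$. There are at most $2(db)^{dL}=n^{O(1)}$ nodes.

We move $G$ onto the grid. Cut each bounded bin, on each axis, at the first and last data coordinates in the interior of its side. This gives at most $3^dK(\CC)$ bins. Each side of a bounded bin now either has data coordinates as both endpoints, or has none in its interior. On each axis take an increasing homeomorphism of $\R$ that fixes $z_1,\ldots,z_n$ and sends every cut to a grid point. Map the bins accordingly, and spread the mass of each uniformly over its image.

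Sides of the first kind do not move. A side of the second kind lies inside or outside any given side of a box in $\JJ$, and so does its image. Hence the new tree histogram agrees with $G$ on $\JJ$ and belongs to $\CC$.

On each grid box impose $|H(R)^{1/2}-F_n(R)^{1/2}|\le r$. Add the bounds of $\CC$, restricted to $Q_0$, and $H(Q_0)=1$. Lemma~\ref{lem:round} applies with $s=2r$ and gives $\bar H\in\CC$. Take $x=2d\log(nN)+\log8$. By (a), (c) and Markov's inequality, with probability at least $1/2$ the $M$ draws have in total at most $4M$ times the optimal value of \eqref{eq:lp} as bins, and their average is within $16r(dLx/M)^{1/2}$ of $\bar H$. Both conditions can be checked in polynomial time, so we repeat until they hold.

Finally, add $2d$ empty outer bins to each draw and normalize the average, using Lemma~\ref{lem:rho}(a). If its mass is zero, the asserted bound on $\rho$ is at least one and any histogram with $2d+1$ bins will do. Since $b\le12dn^{2/L}$, the theorem follows.
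\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Apply Theorem~\ref{thm:main} to $C_n(\alpha)$ with $M=1$. On the event in \eqref{eq:vc} we have $K\{C_n(\alpha)\}\le K_n(F)$ and $\rho(\bar H,F)\le e_n$. Take $L=\min(\lceil2d/\gamma\rceil,\lfloor\log_2n\rfloor)$ for the first claim and $L=\lfloor\log_2n\rfloor$ for the second.
\end{proof}

\subsection{The lower bound}

We use the following theorem of \citet[\S7]{Has} on set splitting. Given $m$ four-element subsets of a finite set, it is NP-hard to distinguish between these two cases:
\begin{itemize}
\item[] \emph{Yes:} some two-colouring leaves none of the subsets monochromatic;
\item[] \emph{No:} every two-colouring leaves at least $m/10$ of them monochromatic.
\end{itemize}
We may assume that $m$ is large and that every element lies in some subset. We call the two colours \emph{vertical} and \emph{horizontal}.

Let $t=\lceil\log_2m\rceil$ and take $20t$ copies of the ground set. Number their elements $v=1,\ldots,V$, one copy after another. A \emph{test} $\tau$ consists of one of the $m$ subsets, a choice of $t$ copies, and a colour. Its \emph{members} $v\in\tau$ are the $4t$ elements of that subset in those copies. Number the tests $\tau=1,\ldots,J$. Then $J\le2m\,2^{20t}$ is polynomial in $m$.

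In the yes case, give all copies the splitting colouring. For each test and each of its copies, \emph{designate} one of the four members that has the colour of the test. In the no case, take any colouring of $1,\ldots,V$. Some subset is monochromatic in at least $2t$ copies, and so in the same colour in $t$ copies. Thus
\begin{equation}\label{eq:no}
\text{every colouring has a test whose members all have the opposite colour.}
\end{equation}

We now define a finite measure $F$, to be normalized at the end. Null sets play no role, so all boxes are taken open. Put
\[
q=mJV,\quad \ell=q^6,\quad a=\ell^{-1/2},\quad \delta=\frac1{8J\ell^4},\quad \theta^2=\frac{\delta}{2J},\quad \eps=\frac{\theta^2}{V\ell^6}.
\]
Write a point of $\R^d$ as $(x,y,\zeta)$ with $\zeta=(z,w,\ldots)\in\R^{d-2}$. The construction has four ingredients.

\emph{Patches.} The square $(0,\ell^2)^2$ in the $(x,y)$-plane is divided into $\ell^2$ squares $\Pi$ of side $\ell$.

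\emph{Posts.} Let $Z=(0,V\ell^2)\times(0,\ell^2)^{d-3}$. In each of the $\ell^4$ unit squares take the square of side $\eps$ whose lower left corner is the centre. Its product with $Z$ is a post.

\emph{Plates.} For $j=1,\ldots,\ell^2$ define the unit cube
\[
\Gamma_{v,j}=\bigl((v-1)\ell^2+j-1,\ (v-1)\ell^2+j\bigr)\times(j-1,j)^{d-3}\subset Z .
\]
Cubes with different $j$ have disjoint projections on every axis. For $v\in\tau$, the plate $\omega_{v,\tau,j}$ is the part of $\Gamma_{v,j}$ where $w$ lies in
\[
W_{\tau,j}=j-1+\bigl((\tau-1)/(2J),\ \tau/(2J)\bigr).
\]
All plates lie in the lower half $w<j-1/2$ of their cube.

\emph{Signals.} Give the $J\ell^4$ triples $(\tau,j,\Pi)$ disjoint subintervals of $(1/8,3/8)$ of length $2\delta$. If $\tau$ is vertical, take the vertical strip of $\Pi$ in which the distance from the left edge of $\Pi$ lies in the subinterval of the triple. Let $\psi_{\tau,j,\Pi}(x,y)$ be $1$ on the left half of the strip, $-1$ on the right half, and $0$ elsewhere. If $\tau$ is horizontal, exchange $x$ and $y$. The strips avoid the posts, and the product of half a strip with a plate has volume $\ell\theta^2$.

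The density of $F$ is
\[
f=\eps^{-2}1_{\rm posts}+\sum_{\tau,j,\Pi}\ \sum_{v\in\tau}(1_\Pi+a\psi_{\tau,j,\Pi})\otimes1_{\omega_{v,\tau,j}} .
\]

\begin{lemma}\label{lem:yes}
In the yes case there is a multiple $G$ of a tree histogram, with the same total mass as $F$ and at most $CJV\ell^4$ bins, such that $\rho(G,F)\le50\theta$.
\end{lemma}

\begin{proof}
Define $G^\circ$ like $F$, with $a$ replaced by $4a$ for designated members and by $0$ for the others. Fix a box $R$. A triple $(\tau,j,\Pi)$ contributes to $G^\circ(R)-F(R)$ only if an $x$-endpoint of $R$ falls in its strip, for vertical $\tau$, or a $y$-endpoint does, for horizontal $\tau$. So at most four triples contribute.

The contribution of one triple is $a\Psi\sum_{v\in\tau}c_v\lambda_v$. Here $\Psi$ does not depend on $v$, the weight $c_v$ is $3$ for designated members and $-1$ otherwise, and $\lambda_v$ is the length of the part of the $z$-side of $\Gamma_{v,j}$ that $R$ covers. The $c_v$ sum to zero within each copy, and $\lambda_v$ is constant within all but at most two copies. Hence $|\sum c_v\lambda_v|\le6\max\lambda_v$. Moreover, $|\Psi|\lambda_v$ is at most the volume of the part of $R$ in the product of the strip with the plate. Since $f\ge1/2$ there,
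\[
|\Psi|\lambda_v\le\min\{2\ell\theta^2,2F(R)\}\le2\theta\{\ell F(R)\}^{1/2}.
\]
Thus $|G^\circ(R)-F(R)|\le48\theta F(R)^{1/2}$, and $\rho(G^\circ,F)\le48\theta$.

Cut $(0,\ell^2)^2\times Z$ along $z$ into $V$ equal slabs, one for each $v$. Suppose that $v$ is vertical; the other case is symmetric. Cut its slab along $x$ at the edges of the posts, into $\ell^2$ thin and $\ell^2+1$ wide pieces. In the thin pieces delete the density of the plates and keep that of the posts. Each thin piece then needs $O(\ell^2)$ cuts along $y$. In each wide piece, $O(J\ell^2)$ cuts isolate the plates. The at most $J\ell^4$ signals for which $v$ is designated are vertical, so each lies in one wide piece and costs $O(1)$ further cuts. The total is $O(JV\ell^4)$.

The deleted mass is at most $\eps\ell^4\cdot V\ell^2=\theta^2$. Deleting it, and rescaling to the original total mass, each move the measure by at most $\theta$ in $\rho$.
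\end{proof}

\begin{lemma}\label{lem:no}
In the no case, every multiple $H$ of a histogram with $\rho(H,F)\le t^{1/2}\theta/2$ has more than $q\ell^4/(8d)$ bins.
\end{lemma}

\begin{proof}
Suppose not. Write a bin as $B=B'\times B''$, with $B'$ in the $(x,y)$-plane. The \emph{corners} of $B$ are those of $B'$. Call $B$ \emph{static} for a cube $\Gamma$ if $B''\supset\Gamma$, and \emph{dynamic} if $B''$ meets $\Gamma$ without containing it. Say that $B$ \emph{marks} $(\Pi,j)$ if it has a corner in $\Pi$ and is dynamic for some $\Gamma_{v,j}$.

If $B$ is dynamic for $\Gamma_{v,j}$, then one of the $2(d-2)$ endpoints of $B''$ lies in the corresponding projection of $\Gamma_{v,j}$, and this determines $j$. So a bin marks fewer than $8d$ of the $\ell^4$ pairs. Fix a pair $(\Pi,j)$ that is marked by at most $q$ bins. Call a rectangle $N\subset\Pi$ with integer vertices \emph{clean} if it contains none of the at most $4q$ corners of these bins.

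In Steps 1--3 we fix $v$, put $\Gamma=\Gamma_{v,j}$, and consider only bins for which $B''$ meets $\Gamma$.

\emph{Step 1: every unit square $U\subset\Pi$ contains a corner of a bin and meets a dynamic bin.} Let $A_{ik}$, for $i,k\in\{0,1\}$, be the product of $\Gamma$ with the cross-section of the post in $U$ shifted by $(i\eps,k\eps)$. If $U$ contains no corner, then each bin meeting $U$ covers its full width or its full height, and so
\[
H(A_{00})+H(A_{11})=H(A_{01})+H(A_{10}).
\]
This is impossible, since $F(A_{00})\ge1$, while $F(A_{01})$, $F(A_{10})$ and $\rho(H,F)$ tend to zero as $m\to\infty$.

If all bins meeting $U$ are static, then $H$ gives equal mass to the products of the lower left quarter of $U$ with the two halves of $\Gamma$. Under $F$, one has mass zero and the other has mass at least $1/(16J)>t\theta^2$. This is impossible too.

A bin that meets a rectangle $N$ and has no corner in it covers its full height or its full width. We say that it \emph{crosses} $N$ vertically or horizontally.

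\emph{Step 2: a clean $N$ is not crossed in both directions, by the same bin or by different bins.} All bins with a corner in $N$ are static. Let $\Omega$ be the part of $N$ that they leave uncovered. By Step 1, $\Omega$ has smaller area than $N$. For almost every $\zeta\in\Gamma$, the crossing bins with $\zeta\in B''$ tile $\Omega$. If one of them crosses vertically, then all do, because they are disjoint. So a vertical crossing implies that $\Omega$ is a nonempty union of vertical strips of $N$. A horizontal crossing implies that it is a nonempty union of horizontal strips. Together these would give $\Omega=N$ up to a null set.

\emph{Step 3: either every $B'\cap\Pi$ has height less than $4q+2$, or every $B'\cap\Pi$ has width less than $4q+2$.} Otherwise some bin crosses $4q+1$ of the unit rows of $\Pi$ vertically, and one of these rows, $N_1$, is clean. Likewise some bin crosses a clean unit column $N_2$ horizontally. By Step 1, a dynamic bin meets the unit square $N_1\cap N_2$. It has no corner in $N_1$ or $N_2$, so it crosses both. By Step 2 it crosses $N_1$ vertically and $N_2$ horizontally. It then crosses the clean square $N_1\cap N_2$ in both directions, contrary to Step 2.

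\emph{Step 4: some test fails.} Colour $v$ horizontal if the first alternative of Step 3 holds, and vertical otherwise. Take a test $\tau$ as in \eqref{eq:no}. By symmetry we may assume that $\tau$ is vertical and its members are horizontal. With $\psi=\psi_{\tau,j,\Pi}$, define the boxes
\[
R^\pm=\{\psi=\pm1\}\times\R\times W_{\tau,j}\times(j-1,j)^{d-4},\qquad R_v^\pm=\{\psi=\pm1\}\times\omega_{v,\tau,j}.
\]
Then $F(R^\pm)=4t\ell\theta^2(1\pm a)$, so $F(R^+)^{1/2}-F(R^-)^{1/2}\ge2t^{1/2}\theta$. It follows that $H(R^+)^{1/2}-H(R^-)^{1/2}\ge t^{1/2}\theta$ and $H(R^+)\ge t\ell\theta^2$. Therefore
\begin{equation}\label{eq:contrast}
H(R^+)-H(R^-)\ge t\ell^{1/2}\theta^2=tq^3\theta^2 .
\end{equation}

On the other hand, a box of $F$-measure zero has $H$-measure at most $t\theta^2$. The part of $R^+$ outside the $R_v^+$ consists of $4t+1$ such boxes. For $v\in\tau$, we bound $H(R_v^+)-H(R_v^-)$ bin by bin.

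The static bins together contribute at most $t\theta^2$. Indeed, they give at least as much mass to the product of $\{\psi=1\}$ with the upper half of $\Gamma_{v,j}$ as to $R_v^+$, and that product has $F$-measure zero.

A dynamic bin $B$ can contribute only if it has an $x$-endpoint in the strip. Its height within $\Pi$ is less than $4q+2<\ell$, so it then has a corner in $\Pi$ and marks $(\Pi,j)$. There are at most $q$ such bins. Each has $F(B\cap R_v^+)\le2(4q+2)\theta^2$, and hence $H(B\cap R_v^+)\le Cq\theta^2$, as $t\le q$.

Altogether $H(R^+)-H(R^-)\le Ctq^2\theta^2$. This contradicts \eqref{eq:contrast} for large $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $T$ be the total mass of $F$. The ratio $T/\theta^2$ is at least $m$ and at most polynomial in $m$. Choose $n$ with $50\theta\le T^{1/2}\eta_n\le100\theta$. Then $n\le m^C$ and $\log n\le Ct$. The distribution $F/T$ is a histogram with polynomially many bins and rational parameters of polynomial size. We can therefore simulate a sample of size $n$ from it, to any polynomial number of digits and with negligible error, and run the algorithm.

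Accept if the output is a histogram $\hat H$ with at most $q\ell^4/(8d)$ bins and $\rho(T\hat H,F)\le t^{1/2}\theta/2$. By Lemma~\ref{lem:rho}(b) this can be checked in polynomial time. In the no case we never accept, by Lemma~\ref{lem:no}. In the yes case, Lemma~\ref{lem:yes} gives $K_n(F/T)\le CJV\ell^4=Cq\ell^4/m$. If $c$ is small enough, then for large $m$
\[
n^cK_n(F/T)\le q\ell^4/(8d),\qquad T^{1/2}cn^{-1/2}\log n\le100c\,\theta(\log n)^{1/2}\le t^{1/2}\theta/2 .
\]
So we accept with probability at least $1/3$, and $\mathrm{NP}\subset\mathrm{RP}$.
\end{proof}

\subsection{The plane}

\begin{lemma}\label{lem:merge}
Let the unit square carry the regular grid with $N=2^L$ cells on each axis. Let $g_1,\ldots,g_M$ be step functions on partitions into grid rectangles, with $k$ bins in total, and let $g$ be their average. Suppose that for all $i,j$ and all grid rectangles $R$,
\[
\|g_i-g_j\|_\infty\le\beta,\qquad \Bigl|\int_R(g_i-g_j)\Bigr|\le s|R|^{1/2}.
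\]
Let $q\le N$ be a power of two. In time polynomial in $N$ and $M$ one can draw a step function $h$ on a recursive partition with at most $Ckq^2L^3$ bins, such that $\int h=\int g$ and $\|h-g\|_\infty\le16L^3\beta$. With probability at least $1-1/N$,
\[
\Bigl|\int_R(h-g)\Bigr|\le CL^3q^{-1/2}s|R|^{1/2}\quad\text{for all grid rectangles }R .
\]
\end{lemma}

\begin{proof}
We consider dyadic intervals of length between $1/N$ and $1/q$. Let $I^*$ be the dyadic interval that contains $I$ and is $q$ times as long. Call $I\times J$ \emph{quiet} if no corner of any bin lies in the interior of $I^*\times J^*$. Dyadic subrectangles of quiet rectangles are quiet, and at most $4kq^2(L+1)^2$ rectangles are not quiet. If $I\times J$ is quiet, then each $g_j$ depends on only one variable on $I^*\times J^*$, because its bins all cross this rectangle in the same direction.

For $|I|>1/N$, let $\psi_I$ be $1$ and $-1$ on the two halves of $I$. The \emph{vertical coefficient} $\langle u\rangle_{I,J}$ of a function $u$ is the mean of $u(x,y)\psi_I(x)$ over $I\times J$. Horizontal coefficients are defined symmetrically, and each statement below has a symmetric counterpart. For quiet $I\times J$, the coefficient $\langle g_j\rangle_{I,J'}$ is the same for all $J'\subset J^*$. Call the quiet coefficient at $(I,J)$ \emph{firm} if it is nonzero for every $g_j$. If it is not firm, then comparing on $I\times J^*$ with a $g_j$ for which it vanishes gives
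\begin{equation}\label{eq:weak}
|\langle g\rangle_{I,J}|\le\min\{\beta,\ 2s(q|I||J|)^{-1/2}\}.
\end{equation}

The coefficients of a dyadic rectangle $Q=Q_1\times Q_2$ are the vertical ones at $(I,Q_2)$ with $I\subset Q_1$, and the horizontal ones at $(Q_1,J)$ with $J\subset Q_2$. If $Q$ has a firm vertical coefficient, then all its quiet horizontal coefficients vanish for every $g_j$. Otherwise some $g_j$ would be both a nonconstant function of $x$ alone and a function of $y$ alone on $I\times J$.

\emph{The procedure.} Start with $u=g$ and the $q^2$ squares of side $1/q$ as nodes. If $u$ is constant on a node $Q$, make $Q$ a bin. Otherwise let $A$ be the sum of $\langle u\rangle_{I,Q_2}\psi_I(x)1_Q$ over the quiet vertical coefficients of $Q$, and let $B$ be its horizontal counterpart. With probability $p$, add $A/p-A-B$ to $u$ and halve $Q_1$. With probability $1-p$, add $B/(1-p)-A-B$ and halve $Q_2$.

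Take $p=1$ if $Q$ has a firm vertical coefficient or $|Q_2|=1/N$, and $p=0$ in the symmetric cases. In all other cases, repeat the direction used at the parent with probability $1-1/(2L)$; at the initial nodes, declare that direction arbitrarily. Continue independently in the two children. Let $h$ be the final $u$. All added functions have integral zero.

\emph{Evolution of a coefficient.} The coefficient $\langle u\rangle_{I,Q_2}$ of a node $Q$ is affected only by multiples of $\psi_I(x)$ added at ancestors $Q'$ for which $I\times Q'_2$ is quiet. So a quiet coefficient of $u$ is a multiple of that of $g$. In particular, $B=0$ when $p=1$ and $A=0$ when $p=0$, and every step has mean zero.

Suppose that $|Q_2|<1/q$ and that $I\times\hat Q_2$ is quiet, where $\hat Q_2$ is the parent interval of $Q_2$. Then the coefficient was set to zero when $\hat Q_2$ was halved. It does not depend on $y$ there, so it is zero on $Q_2$, and it stays zero.

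In all other cases the coefficient has been changed only during the current run of consecutive halvings of the first side. Along such a run it is multiplied by at most $2L\{1-1/(2L)\}^{-L}\le4L$. So one step changes a coefficient by at most $4L$ times that of $g$. Changes occur only at nodes without firm coefficients, where \eqref{eq:weak} holds.

\emph{Number of bins.} On a quiet node, $u$ is a function of $x$ plus a function of $y$. A quiet node that is split therefore has a nonzero coefficient, say at $(I,Q_2)$. Then either $I\times\hat Q_2$ is not quiet, or $|Q_2|=1/q$ and the interior of $I$ contains an endpoint of a bin. There are $O(kq^2L^2)$ such rectangles $I\times Q_2$, and each lies in at most $2L+1$ nodes. Adding the nodes that are not quiet, we find $O(kq^2L^3)$ bins.

\emph{Error.} Let $\xi_Q$ be the function added at $Q$. A point lies in the supports of at most $2L$ of its terms, so $\|\xi_Q\|_\infty\le8L^2\beta$. There are at most $2L$ generations, which gives the uniform bound. At most $4L$ terms of $\xi_Q$ have nonzero integral over a given $R$. By \eqref{eq:weak},
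\[
\Bigl|\int_R\xi_Q\Bigr|\le CL^2q^{-1/2}s\,|R\cap Q|^{1/2}.
\]
The nodes of one generation are disjoint, and their steps are conditionally independent and centred. Applying Hoeffding's lemma one generation at a time shows that $\int_R(h-g)$ is sub-Gaussian with variance proxy $CL^5s^2|R|/q$. A union bound over at most $N^4$ rectangles completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
Let $L=\lceil4\log_2n\rceil$, $N=2^L$ and $\beta=(\log n)^{-4}$. Let $\tilde f$ be the ordinary histogram on a regular dyadic grid with about $n^{1/4}$ cells on each axis. By H\"older continuity and Bernstein's inequality, $\|\tilde f-f\|_\infty\le\beta$ with probability tending to one. We work on this event and the event in \eqref{eq:vc}, with $n$ large. If a step below fails, the algorithm returns the uniform distribution.

On the regular $N\times N$ grid impose three kinds of bounds: total mass one; density within $3\beta$ of $\tilde f$ on every cell; and
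\[
|H(R)^{1/2}-F_n(R)^{1/2}|\le r:=\kappa_n(\alpha)+\eta_n+n^{-1/2}\quad\text{for all grid rectangles }R .
\]

We check that a tree histogram with at most $2K_n'(F)$ bins satisfies them. Averaging $f$ over the regular $n\times n$ grid changes the probability of any box by $O(1/n)$, so $K'_n(F)\le n^2+4$. Refine an optimal $G$ to a recursive partition of the square with at most $2K_n'(F)$ bins. On each cell of the fine grid, replace its density by the value at the upper right corner, and normalize. This puts all cuts on the grid and changes $G$ by $O(n^{-2})$ in total variation. The new density is within $2\beta$ of $f$, so all the bounds hold.

Apply Lemma~\ref{lem:round} with $b=2$ and $M=L^4$, using (c) both for the average and for each single draw. With probability tending to one:
\begin{itemize}
\item the draws have at most $CL^7K_n'(F)$ bins in total;
\item each is within $CrL$ of $\bar H$ in $\rho$;
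\item their average is within $Cr/L$ of $\bar H$.
\end{itemize}
By (b), their densities are within $4\beta$ of $f$. So Lemma~\ref{lem:merge} applies with $6\beta$ in place of $\beta$ and $s=O(rL)$.

Take $q\asymp L^{10}$. Then $h$ has $O\{L^{30}K_n'(F)\}$ bins and $\|h-f\|_\infty=O(1/\log n)$, so $h$ is positive. Since $f$ is bounded below, the measure with density $h$ is within $O(r/L)$ of the average in $\rho$, by Lemma~\ref{lem:rho}(b). Let $\hat H$ be its normalization. Then $\rho(\hat H,\bar H)=O(r/L)=o(n^{-1/2})$.

Finally, $\bar H$ and $F$ have bounded densities, so $\rho(\bar H,F)\le r+\kappa_n(\alpha)+O(N^{-1/2})$. Hence $\rho(\hat H,F)\le e_n$ for large $n$.
\end{proof}

\subsection{Remaining proofs}

\begin{proof}[Proof of Proposition~\ref{prop:smooth}]
For (i) we use Maurey's sampling argument. Divide $[0,1]^d$ into cubes of side $\Delta$. On a cube with lower corner $x_0$, the fundamental theorem of calculus in each variable gives
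\[
f(x)=f(x_0)+\int1\{x\ge u\}\,\lambda(du),
\]
where the signed measure $\lambda$ has total variation $\|\lambda\|\le C\Delta$. Independently for each cube, draw $u$ from $|\lambda|/\|\lambda\|$ and put $g(x)=f(x_0)\pm\|\lambda\|1\{x\ge u\}$, with the sign of $\lambda$ at $u$. If $\lambda=0$, put $g=f$ on the cube. Then $\Ex g=f$ and $|g-f|\le C\Delta$, and $g$ lives on a recursive partition with at most $d+1$ bins per cube.

For a box $R$, the independent terms of $\int_R(g-f)$ have squared ranges summing to at most $C\Delta^{d+2}|R|$. By Hoeffding's inequality, some outcome satisfies $|\int_R(g-f)|\le C(\Delta^{d+2}|R|\log n)^{1/2}$ for all boxes in $[0,1]^d$ with vertices in $n^{-2}\mathbb Z^d$. As $f$ is bounded above and below, $\rho(G,F)\le C(\Delta^{d+2}\log n)^{1/2}+C/n$. Normalize, and take $\Delta$ to be a small multiple of $n^{-1/(d+2)}$.

For (ii) and (iii), take a cube $A$ on which all $|\partial_if|\ge c$. Halve a box $R\subset A$ along a side of length $s$. The square roots of the $F$-masses of the two halves differ by at least $cs|R|^{1/2}$. If $H$ gives the halves equal mass and has error at most $\eta$ on each, then $s|R|^{1/2}\le C\eta$.

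For (ii), let $R$ be the intersection of a bin with $A$, and let $s\ge|R|^{1/d}$ be its longest side. Then $|R|\le C\eta^{2d/(d+2)}$. For (iii), let $R$ be the slab of $A$ between consecutive cuts on one axis. Then $s^{3/2}\le C\eta$, so every axis has at least $c\eta^{-2/3}$ intervals.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:feat}]
The first claim follows from $|\hat H(R)-F(R)|\le\eps_n\{\hat H(R)^{1/2}+F(R)^{1/2}\}$. If $F(R)\ge\eps_n^2$, then $r_n(R)\le5\eps_nF(R)^{1/2}/|R|$. The assumed increase in $\bar f$ therefore exceeds $2r_n(R_1)+2r_n(R_2)$, and \eqref{eq:cert} follows.
\end{proof}

\begin{thebibliography}{}

\bibitem[Bateni et~al.(2009)]{BCG}
Bateni, M., Charikar, M. and Guruswami, V. (2009). MaxMin allocation via degree lower-bounded arborescences. In \emph{Proc. 41st ACM Symposium on Theory of Computing}.

\bibitem[Berman et~al.(2002)]{BDM}
Berman, P., DasGupta, B. and Muthukrishnan, S. (2002). Exact size of binary space partitionings and improved rectangle tiling algorithms. \emph{SIAM J. Discrete Math.}, 15:252--267.

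\bibitem[Boucheron et~al.(2005)]{BBL}
Boucheron, S., Bousquet, O. and Lugosi, G. (2005). Theory of classification: a survey of some recent advances. \emph{ESAIM Probab. Stat.}, 9:323--375.

\bibitem[Charikar et~al.(2011)]{CNN}
Charikar, M., Newman, A. and Nikolov, A. (2011). Tight hardness results for minimizing discrepancy. In \emph{Proc. 22nd ACM--SIAM Symposium on Discrete Algorithms}.

\bibitem[Chatterjee and Goswami(2021)]{CG}
Chatterjee, S. and Goswami, S. (2021). Adaptive estimation of multivariate piecewise polynomials and bounded variation functions by optimal decision trees. \emph{Ann. Statist.}, 49:2531--2551.

\bibitem[Compton and Li(2026)]{CL}
Compton, S. and Li, J. (2026). Density estimation for Hellinger via minimum-distance estimators: mixtures of Gaussians, log-concave, and more. arXiv:2606.11469.

\bibitem[Davies and Kovac(2004)]{DK}
Davies, P.~L. and Kovac, A. (2004). Densities, spectral densities and modality. \emph{Ann. Statist.}, 32:1093--1136.

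\bibitem[Diakonikolas et~al.(2018)]{DLS}
Diakonikolas, I., Li, J. and Schmidt, L. (2018). Fast and sample near-optimal algorithms for learning multidimensional histograms. In \emph{Proc. 31st Conference on Learning Theory}.

\bibitem[Donoho(1988)]{Don88}
Donoho, D.~L. (1988). One-sided inference about functionals of a density. \emph{Ann. Statist.}, 16:1390--1420.

\bibitem[Donoho(1997)]{Don}
Donoho, D.~L. (1997). CART and best-ortho-basis: a connection. \emph{Ann. Statist.}, 25:1870--1911.

\bibitem[Garg et~al.(2000)]{GKR}
Garg, N., Konjevod, G. and Ravi, R. (2000). A polylogarithmic approximation algorithm for the group Steiner tree problem. \emph{J. Algorithms}, 37:66--84.

\bibitem[H{\aa}stad(2001)]{Has}
H{\aa}stad, J. (2001). Some optimal inapproximability results. \emph{J. ACM}, 48:798--859.

\bibitem[Li et~al.(2020)]{LMSW}
Li, H., Munk, A., Sieling, H. and Walther, G. (2020). The essential histogram. \emph{Biometrika}, 107:347--364. Theorem numbers refer to arXiv:1612.07216.

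\bibitem[Muthukrishnan et~al.(1999)]{MPS}
Muthukrishnan, S., Poosala, V. and Suel, T. (1999). On rectangular partitionings in two dimensions: algorithms, complexity, and applications. In \emph{Proc. 7th International Conference on Database Theory}.

\bibitem[Muthukrishnan and Strauss(2003)]{MS}
Muthukrishnan, S. and Strauss, M. (2003). Rangesum histograms. In \emph{Proc. 14th ACM--SIAM Symposium on Discrete Algorithms}.

\bibitem[Walther and Zhao(2023)]{WZ}
Walther, G. and Zhao, Q. (2023). Beta-trees: multivariate histograms with confidence statements. arXiv:2308.00950.

\bibitem[Willett and Nowak(2007)]{WN}
Willett, R.~M. and Nowak, R.~D. (2007). Multiscale Poisson intensity and density estimation. \emph{IEEE Trans. Inform. Theory}, 53:3171--3187.

\bibitem[Zhang et~al.(2014)]{ZWJ}
Zhang, Y., Wainwright, M.~J. and Jordan, M.~I. (2014). Lower bounds on the performance of polynomial-time algorithms for sparse linear regression. In \emph{Proc. 27th Conference on Learning Theory}.

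\end{thebibliography}
\end{document}
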